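# A short proof that the weight adjacency matrix determines a convolutional code with positive Forney indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluesing-Luerssen and Schneider proved that convolutional codes with positive Forney indices are monomially equivalent if and only if they have the same weight adjacency matrix. We give a short proof from the definitions. The nonzero positions of the matrix form a vector space, the edge labels of the state diagram are a linear map on this space, and the matrix lists the weights of its values. One counting identity recovers the labels up to a monomial matrix, and the labels determine the code. The same argument gives a version for arbitrary Forney indices.

## 1. The theorem

We use the setting of [GS]. Let $\mathbb F=\mathbb F_q$, and let $\operatorname{wt}$ denote Hamming weight. Vectors are rows, and field automorphisms act coefficientwise.

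A *code* is a module $\mathcal C=\mathbb F[z]^kG$, where the *encoder* $G\in\mathbb F[z]^{k\times n}$ is *basic*: $G(\lambda)$ has rank $k$ for every $\lambda\in\overline{\mathbb F}$. Equivalently, the $k$-minors of $G$ have no common factor. The encoder is *reduced* if the sum of its row degrees $\nu_1,\dots,\nu_k$ equals the largest degree of a $k$-minor. These row degrees are then the *Forney indices* of $\mathcal C$.

Two codes are *monomially equivalent* if they have encoders related by $G'=\phi(G)M$, where $\phi\in\operatorname{Aut}(\mathbb F)$ and $M\in GL_n(\mathbb F)$ is a monomial matrix. Since $\phi(G)M$ is basic whenever $G$ is, this says exactly that $\mathcal C'=\phi(\mathcal C)M$.

A *canonical minimal realization* of $\mathcal C$ is a quadruple $(A,B,C,D)$ of matrices over $\mathbb F$, with $A$ of size $\delta\times\delta$ and $\delta\ge0$, such that:

- $G=D+\sum_{j\ge1}BA^{j-1}Cz^j$ is a reduced encoder of $\mathcal C$;
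- the rows of $B,BA,BA^2,\dots$ span $\mathbb F^\delta$ (*controllability*);
- if $XA^jC=0$ for all $j\ge0$, then $X=0$ (*observability*).

Its *state diagram* is the vector space
$$
\Gamma=\{(X,\;XC+uD,\;XA+uB): X\in\mathbb F^\delta,\ u\in\mathbb F^k\}.
$$
We view $(X,c,Y)\in\Gamma$ as an edge from $X$ to $Y$ with label $c\in\mathbb F^n$. The *weight adjacency matrix* has entries
$$
\Lambda_{X,Y}=\sum_{c\,:\,(X,c,Y)\in\Gamma}W^{\operatorname{wt}(c)}\in\mathbb Z[W].
$$

Write $\Lambda\simeq\Lambda'$ if there is a semilinear bijection $\tau$ between the state spaces such that
$$
\Lambda'_{\tau X,\tau Y}=\Lambda_{X,Y}\qquad\text{for all }X,Y.
$$
Explicitly, $\delta=\delta'$ and $\tau X=\phi(X)T$ for some $\phi\in\operatorname{Aut}(\mathbb F)$ and $T\in GL_\delta(\mathbb F)$.

**Theorem 1** (Gluesing-Luerssen and Schneider). *Let $\Lambda,\Lambda'$ be the weight adjacency matrices of any canonical minimal realizations of codes $\mathcal C,\mathcal C'\subseteq\mathbb F[z]^n$.*

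*(a) If all Forney indices of $\mathcal C$ are positive and $\Lambda\simeq\Lambda'$, then $\mathcal C$ and $\mathcal C'$ are monomially equivalent.*

*(b) If $\mathcal C$ and $\mathcal C'$ are monomially equivalent, then $\Lambda\simeq\Lambda'$.*

Taking $\mathcal C'=\mathcal C$ in (b) shows that the class $\bar\Lambda(\mathcal C)$ of $\Lambda$ depends only on the code. So Theorem 1 is the full statement of [GS, Theorem 3.8], together with the well-definedness of the invariant. Nothing is assumed about the dimension or Forney indices of $\mathcal C'$. Our proof keeps the same $\phi$ in hypothesis and conclusion, so it also gives the version without field automorphisms [GS, Remark 3.9].

## 2. Previous work and what is new

Gluesing-Luerssen [G05] proved that the weight adjacency matrix is an invariant of the code and that it determines the dimension and the Forney indices. She also proved that it determines a binary one-dimensional code up to monomial equivalence, even when arbitrary permutations of the states are allowed. Theorem 1 is due to [GS]. The later study of isometries [G09] quotes it from there, and I know of no other proof.

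The proof in [GS] applies MacWilliams' equivalence theorem to the output as a function of the pair (state, input). Since $\Lambda$ does not record inputs, the inputs of the two realizations must first be matched. That proof therefore needs three further ingredients:

1. the theorem that $\Lambda$ determines the dimension and Forney indices [G05, Theorem 5.1], which gives controller forms with the same $A$ and $B$;
2. the construction of a state feedback transformation between the two realizations;
3. the theorem that two canonical minimal realizations give the same code exactly when they are feedback equivalent [GS, Theorem 2.7]. Its proof uses McMillan degrees, uniqueness of canonical realizations, rank conditions on system matrices, and a unimodularity lemma.

**The contribution of this paper is a proof that needs none of these three.** We regard the output as a function of the pair (state, next state). The domain of this function is the support of $\Lambda$, which the two codes share by hypothesis, so there is nothing to match. The proof invokes no theorem of coding theory or systems theory; even MacWilliams' theorem is proved. It also yields Theorem 4, which I have not seen stated before.

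The individual tools are known. The idea of applying MacWilliams' theorem [M] to the outputs of a single time step is from [GS]. Lemma 2 is that theorem, with a counting proof in the tradition of [BGG]. The degree formula in (1) is Forney's predictable degree property [F]. The description of codewords by walks, and the link between parallel edges and zero Forney indices, are standard; see [G05, §2]. Part (b) uses the intrinsic state space of Willems [W] and Forney and Trott [FT]. For controller forms, a version of criterion (5) appears in [G05, §2].

## 3. The proof

### Weights determine a linear map

**Lemma 2** (MacWilliams). *Let $E$ be a finite-dimensional $\mathbb F$-space. If linear maps $\ell,\ell':E\to\mathbb F^n$ satisfy $\operatorname{wt}\ell(e)=\operatorname{wt}\ell'(e)$ for all $e\in E$, then $\ell'=\ell M$ for a monomial matrix $M$.*

*Proof.* Let $\ell_1,\dots,\ell_n$ be the coordinates of $\ell$. For each subspace $H\subset E$ of codimension one,
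$$
\sum_{e\in E}\operatorname{wt}\ell(e)-q\sum_{e\in H}\operatorname{wt}\ell(e)
=(|E|-|H|)\cdot\#\{i:\ker\ell_i=H\}.
$$
Indeed, a zero coordinate contributes $0$ to the left side, and a coordinate with kernel $H$ contributes $|E|-|H|$. Any other coordinate is a nonzero functional on both $E$ and $H$, so it contributes $(1-1/q)(|E|-q|H|)=0$.

Thus $\ell$ and $\ell'$ have equally many coordinates with each kernel $H$, and hence also equally many zero coordinates. Functionals with the same kernel differ by a nonzero scalar, which gives $M$. ∎

### Codewords are walks

Fix a canonical minimal realization of $\mathcal C$, with encoder $G$. We allow Laurent polynomial inputs $u=\sum_tu_tz^t\in\mathbb F[z,z^{-1}]^k$, with components $u^{(1)},\dots,u^{(k)}$. Write $\operatorname{ord}$ and $\deg$ for the least and greatest exponents that occur, with $\operatorname{ord}0=\infty$ and $\deg0=-\infty$. Put $u_{<t}=\sum_{s<t}u_sz^s$.

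The matrix $G(0)$ has rank $k$ because $G$ is basic. The matrix of leading coefficients of the rows has rank $k$ because $G$ is reduced: its $k$-minors are the coefficients of $z^{\nu_1+\dots+\nu_k}$ in the $k$-minors of $G$. So neither the lowest nor the highest terms of $uG$ cancel:
$$
\operatorname{ord}(uG)=\operatorname{ord}u,\qquad
\deg(uG)=\max_i\,(\deg u^{(i)}+\nu_i)\ge\deg u. \tag{1}
$$

The states $x_t=\sum_{s<t}u_sBA^{t-s-1}$ and the output $v=uG$ satisfy
$$
x_{t+1}=x_tA+u_tB,\qquad v_t=x_tC+u_tD. \tag{2}
$$
For $j\ge0$, the coefficient of $z^{t+j}$ in $u_{<t}G$ is $x_tA^jC$. By observability,
$$
x_t=0\iff\deg(u_{<t}G)<t. \tag{3}
$$

**Lemma 3.** *A polynomial $v=v_0+\dots+v_{N-1}z^{N-1}$ lies in $\mathcal C$ if and only if $v_0,\dots,v_{N-1}$ are the successive labels of a walk from $0$ to $0$ in $\Gamma$.*

*Proof.* Suppose $v=uG$ with $u$ polynomial. Then $x_0=0$. Also $u=u_{<N}$ by (1), so $x_N=0$ by (3). Now (2) gives the walk.

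Conversely, given a walk, choose an input $u_t$ producing its edge at time $t$ for $0\le t<N$, and put $u_t=0$ otherwise. Then (2) follows the walk and afterwards stays at $0$ with zero output. Hence $uG=v$. ∎

### Proof of Theorem 1(a)

Let
$$
E=\{(X,Y):\Lambda_{X,Y}\ne0\}.
$$
This is a projection of $\Gamma$, so it is a vector space.

Two edges with the same start and the same end differ by an edge $(0,c,0)$. By Lemma 3, $c$ is a constant codeword. Since all $\nu_i$ are positive, (1) forces $c=0$. So each $e\in E$ carries exactly one edge. Its label $\ell(e)$ is linear in $e$ because $\Gamma$ is a vector space, and
$$
\Lambda_e=W^{\operatorname{wt}\ell(e)}.
$$

Let $\tau$ be a $\phi$-semilinear bijection witnessing $\Lambda\simeq\Lambda'$. Use it to rename the states and labels of the second diagram $\Gamma'$:
$$
\Gamma^*=\{(X,c,Y):(\tau X,\phi(c),\tau Y)\in\Gamma'\}.
$$
This is again a vector space, and its weight adjacency matrix is $\Lambda$. So it too has exactly one edge for each $e\in E$, and no other edges. Its labels form a linear map $\ell^*:E\to\mathbb F^n$ with $\operatorname{wt}\ell^*(e)=\operatorname{wt}\ell(e)$.

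By Lemma 2, $\ell^*=\ell M$ for a monomial matrix $M$. Thus $\Gamma^*$ is $\Gamma$ with every label multiplied by $M$. By Lemma 3, the walks from $0$ to $0$ spell out $\mathcal C$ in $\Gamma$ and $\phi^{-1}(\mathcal C')$ in $\Gamma^*$. Hence $\phi^{-1}(\mathcal C')=\mathcal CM$, that is, $\mathcal C'=\phi(\mathcal C)\phi(M)$. ∎

### Proof of Theorem 1(b)

We describe $\Gamma$ in terms of the code. Put
$$
\widehat{\mathcal C}=\bigcup_{m\ge0}z^{-m}\mathcal C=\mathbb F[z,z^{-1}]^kG.
$$
Each $v\in\widehat{\mathcal C}$ equals $uG$ for a unique $u$, by (1). Let $\sigma(v)=x_0$ be the corresponding state at time $0$. The map $\sigma:\widehat{\mathcal C}\to\mathbb F^\delta$ is linear, and it is onto by controllability. We have $x_1=\sigma(z^{-1}v)$, and $u_0$ can be chosen independently of $x_0$. So (2) gives
$$
\Gamma=\{(\sigma(v),\,v_0,\,\sigma(z^{-1}v)):v\in\widehat{\mathcal C}\}. \tag{4}
$$

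The kernel of $\sigma$ depends only on the code:
$$
\sigma(v)=0\iff v_{<0}\in\widehat{\mathcal C}. \tag{5}
$$
Indeed, if $x_0=0$, then $u_{<0}G$ has only negative exponents by (3), while $(u-u_{<0})G$ is a polynomial. Hence $v_{<0}=u_{<0}G$. Conversely, suppose $v_{<0}=aG$. Then $(u-a)G$ is a polynomial. By (1), $a$ has only negative exponents and $u-a$ has only nonnegative ones. So $a=u_{<0}$, and (3) gives $x_0=0$.

Now suppose $\mathcal C'=h(\mathcal C)$, where $h(v)=\phi(v)M$. Define $\sigma'$ from the given realization of $\mathcal C'$. The semilinear bijection $h$ commutes with shifts and truncation, so by (5) it maps $\ker\sigma$ onto $\ker\sigma'$. It therefore induces a $\phi$-semilinear bijection $\tau$ of the state spaces with $\tau\circ\sigma=\sigma'\circ h$. By (4),
$$
(X,c,Y)\longmapsto(\tau X,h(c),\tau Y)
$$
is a bijection from $\Gamma$ to $\Gamma'$. It preserves the weights of labels, so $\Lambda'_{\tau X,\tau Y}=\Lambda_{X,Y}$. ∎

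This completes the proof of Theorem 1.

## 4. Arbitrary Forney indices

Theorem 1(a) can fail when a Forney index is zero [GS, Example 3.10]. The proof above shows that the failure is confined to the coordinates used by constant codewords.

Let $J(\mathcal C)$ be the set of coordinates at which some word of $\mathcal C\cap\mathbb F^n$ is nonzero. Let $\mathcal C^\circ$ be the module obtained from $\mathcal C$ by deleting these coordinates. If all Forney indices are positive, then $J(\mathcal C)=\varnothing$ and $\mathcal C^\circ=\mathcal C$.

**Theorem 4.** *Let $\mathcal C,\mathcal C'\subseteq\mathbb F[z]^n$ be any codes with $\Lambda\simeq\Lambda'$. Then $|J(\mathcal C)|=|J(\mathcal C')|$, and $(\mathcal C')^\circ=\phi(\mathcal C^\circ)M$ for some $\phi\in\operatorname{Aut}(\mathbb F)$ and some monomial matrix $M$.*

*Proof.* Define $E$, $\phi$ and $\Gamma^*$ as in the proof of Theorem 1(a), and put $J=J(\mathcal C)$. By Lemma 3 and linearity, the labels of the edges of $\Gamma$ over $e\in E$ form a coset of $\mathcal C\cap\mathbb F^n$. On this coset, each coordinate in $J$ takes every value in $\mathbb F$ equally often. The remaining coordinates are constant on the coset, and they define a linear map $\ell:E\to\mathbb F^{n-|J|}$. The mean weight of the labels over $e$ is therefore
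$$
\mu(e)=(1-1/q)|J|+\operatorname{wt}\ell(e).
$$

The entry $\Lambda_e$ determines $\mu(e)$. So $\Lambda$ determines both
$$
|J|=\frac{q}{q-1}\,\mu(0)\qquad\text{and}\qquad\operatorname{wt}\ell(e)=\mu(e)-\mu(0).
$$
The same reasoning applies to $\Gamma^*$, with the set $J(\mathcal C')$ and a linear map $\ell^*$. Since $\Gamma^*$ also has matrix $\Lambda$, we get $|J(\mathcal C')|=|J|$, and Lemma 2 gives $\ell^*=\ell M_0$ with $M_0$ monomial. Reading these shortened labels along walks from $0$ to $0$ gives $\phi^{-1}((\mathcal C')^\circ)=\mathcal C^\circ M_0$. Take $M=\phi(M_0)$. ∎
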